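\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\NUE}{NUE}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Hausdorff dimension of nonergodic directions in higher genus
via continued fractions and slicing}
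\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wei's theorem that, for $g\ge3$, the nonergodic
directions and the non-uniquely ergodic directions of almost every surface in
$\mathcal H^{\mathrm{odd}}(g-1,g-1)$ ($g$ odd) or
$\mathcal H^{\mathrm{nonhyp}}(g-1,g-1)$ ($g$ even) form sets of Hausdorff
dimension $1/2$. We choose continued fraction digits freely on $g$ slit tori,
and define the width of the slit by a convergent series. This gives an explicit
compact set of horizontal periods with nonergodic vertical flow. A volume count
shows that its codimension is at most $1/2$, and the classical slicing theorem
passes from there to almost every surface. No equidistribution theorem is used.
\end{abstract}

\section{Introduction}\label{sec:intro}
A translation surface $(X,\omega)$ consists of a compact Riemann surface $X$ of
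genus $g$ and a holomorphic one-form $\omega\ne0$. The form defines a flat
metric, with cone angle $2\pi(k+1)$ at a zero of order $k$. This paper concerns
the stratum $\mathcal H(g-1,g-1)$ of forms with two zeros of order $g-1$, and
its area-one locus $\mathcal H_1(g-1,g-1)$. For $g\ge3$ the stratum has a
hyperelliptic component and one or two others \cite{KZ}. Among the others, let
\[
\mathcal C_g=
\begin{cases}
\mathcal H_1^{\mathrm{odd}}(g-1,g-1),&g\text{ odd},\\
\mathcal H_1^{\mathrm{nonhyp}}(g-1,g-1),&g\text{ even}.
\end{cases}
\]

Each direction in $\mathbb{RP}^1$ determines an area-preserving straight-line
flow on the points whose orbits avoid the zeros. The direction belongs to
$\NE(X,\omega)$ if area is not ergodic for this flow, and to $\NUE(X,\omega)$
if the flow has more than one invariant probability measure. Thus
$\NE\subseteq\NUE$. Our purpose is to give a simpler proof of the following
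result.

\begin{theorem}[Wei {\cite[Theorem 1.1]{Wei}}]\label{thm:main}
Let $g\ge3$. Masur--Veech almost every $(X,\omega)\in\mathcal C_g$ satisfies
\[
\dim_H\NE(X,\omega)=\dim_H\NUE(X,\omega)=\frac12 .
\]
\end{theorem}

The upper bound is due to Masur \cite{Masur92} and holds on every surface.
Masur and Smillie \cite{MS} showed that the dimension of $\NUE$ is typically
positive. The typical value $1/2$ was found by Athreya and Chaika \cite{AC} in
$\mathcal H(2)$, and by Chaika and Masur \cite{CM} in all hyperelliptic
components, in both cases by Rauzy induction. Slit tori give the value $1/2$ on
special families in genus two, by work of Cheung \cite{Cheung},
Cheung--Hubert--Masur \cite{CHM} and Wei--Yang \cite{WY}. Wei \cite{Wei2} also
uses them for typical surfaces in $\mathcal H(1,1)$.

The proof in \cite{Wei} fixes a surface and grows a tree of splittings of it
into $g$ slit tori. Each branch requires $g$ lattice vectors, one from each
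torus, that point in nearly the same direction. They are counted by the
effective equidistribution theorem of Lindenstrauss, Mohammadi and Yang. This
count is unavailable near the cusp and near periodic orbits, and much of the
proof is devoted to bounding the mass lost at such vertices.

We use the same splittings and the same twist, but we do not fix the surface.
We first choose blocks of continued fraction digits for the $g$ tori, with no
relation between different tori, and insert a twist after each block. We then
solve for horizontal periods that have this expansion. The horizontal period
of the slit comes out as the sum of a series. Every choice of digits is
allowed, so there are no exceptional vertices, and the only lattice points to
be counted are coprime pairs in a square.

To state what this construction gives, let $X(z)$ be the surface glued
cyclically from $g$ slit tori with period vector $z\in\C^{2g+1}$. It is defined
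in Section~\ref{sec:cyclic} for an open set of \emph{admissible} $z$.

\begin{theorem}\label{thm:periods}
Let $g\ge2$. There are a compact set $E\subset\R^{2g+1}$ and a nonempty open
set $Y\subset\R^{2g+1}\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(i)] If $x\in E$ and $y\in Y$, then $x+iy$ is admissible and the vertical
flow on $X(x+iy)$ is not ergodic for area.
\item[(ii)] $\dim_HE\ge2g+\frac12$.
\end{enumerate}
\end{theorem}

The set $E$ resembles the graph of a Weierstrass function. The absolute periods
fill a set of dimension $2g$, and the period of the slit is a lacunary series
in them, with H\"older exponent about $1/2$. Its oscillation supplies the extra
half dimension. Sections~\ref{sec:cyclic} and~\ref{sec:twist} contain the
geometry, and Sections~\ref{sec:model} and~\ref{sec:dimension} prove
Theorem~\ref{thm:periods}. The directions on one surface correspond to a line
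in the space of horizontal periods, so Theorem~\ref{thm:main} follows by
slicing $E$ with lines (Section~\ref{sec:ae}). We quote only classical results,
which are stated in Sections~\ref{sec:cyclic} and~\ref{sec:ae}.

\medskip
\noindent\textbf{Sources of the ideas.}
The cyclic gluing comes from Eskin--Masur--Zorich \cite{EMZ}. The twist is that
of Cheung--Masur \cite{ChM} in genus two and of Wei in general.
Lemmas~\ref{lem:component} and~\ref{lem:twist} are versions of
\cite[Lemmas 2.4 and 3.1]{Wei}, and we prove them here. Nonergodicity by
summable exchange of area is the criterion of Masur and Smillie \cite{MS}. The
plan of building a set of codimension $1/2$, slicing it, and applying
ergodicity is that of Athreya and Chaika \cite{AC}, who also use freely chosen
blocks from $\SL_2(\Z)$. Slits whose length is a sum of approximation errors go
back to Veech \cite{Veech69}. The count in Section~\ref{sec:dimension} is
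modelled on the treatment of lacunary graphs by Besicovitch and Ursell
\cite{BU}. The new ingredient is the continued fraction model of
Section~\ref{sec:model}, together with its dimension estimate. It replaces
Sections~4--7 of \cite{Wei}.

\section{Cyclic splittings and their connected component}\label{sec:cyclic}
Let $\Sigma$ be the set of zeros of $\omega$. The periods of $\omega$ over a
basis of $H_1(X,\Sigma;\Z)$ are local coordinates on $\mathcal H(g-1,g-1)$,
with values in $\C^{2g+1}$. A set of area-one surfaces is null for the
Masur--Veech measure exactly when the cone over it is Lebesgue null in these
coordinates. We need the following description of the components.

\begin{theorem}[Kontsevich--Zorich {\cite[\S\S2--3]{KZ}}]\label{thm:KZ}
Let $g\ge3$. On every surface in the hyperelliptic component of
$\mathcal H(g-1,g-1)$, there is a hyperelliptic involution that exchanges the
two zeros. If $g$ is even, the remaining surfaces form one component. If $g$ is
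odd, the remaining surfaces of odd spin parity form one component. The spin
parity equals
\[
\sum_{i=1}^g(\ind\gamma_i+1)(\ind\gamma_i'+1)\bmod2,
\]
where $\gamma_i,\gamma_i'$ are smooth simple closed curves in
$X\setminus\Sigma$ representing a symplectic basis, and $\ind$ is the degree of
the Gauss map.
\end{theorem}

Identify $\C$ with $\R^2$, and write $\xi\times\eta=\det(\xi,\eta)$. Let
$g\ge2$. Call $z=(v,u,w)\in\C^g\times\C^g\times\C$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
0<v_i\times w<v_i\times u_i\qquad(1\le i\le g).
\end{equation}
The segment $[0,w]$ then embeds in the torus $\C/L_i$, where
$L_i=\Z v_i+\Z u_i$. Cut along it to obtain a slit torus $T_i$ of area
$v_i\times u_i$. For each $i\bmod g$, glue the left bank of the slit of $T_i$
to the right bank of the slit of $T_{i+1}$, and call the resulting segment
$\sigma_i$. This defines a translation surface $X(z)$ with a \emph{cyclic
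splitting} $T_1,\dots,T_g$. Both depend only on the lattices $L_i$ and on $w$.
The construction commutes with the action of $\GL_2^+(\R)$. We do not normalize
the area.

\begin{lemma}\label{lem:component}
The surface $X(z)$ lies in $\mathcal H(g-1,g-1)$, and $z$ is a system of local
period coordinates. If $g\ge3$, then $X(z)$, rescaled to area one, lies in
$\mathcal C_g$.
\end{lemma}

\begin{proof}
The initial points of the slits are glued to one point of cone angle $2\pi g$,
and so are the terminal points. This gives the stratum. Shrinking $w$ preserves
\eqref{eq:admissible}, so for the other assertions we may assume that $w$ is
short. Then $T_i$ contains closed geodesics with periods $v_i$ and $u_i$ that
miss the slit. These $2g$ curves form a symplectic basis, and with $\sigma_1$
they form a basis of $H_1(X,\Sigma;\Z)$. Its period vector is $z$. The $2g$
curves have index zero, so the spin parity is odd when $g$ is odd.

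Suppose that a hyperelliptic involution $\iota$ exchanges the zeros. It has
derivative $-1$ in flat coordinates. The $\sigma_i$ are all the segments of
holonomy $w$ leaving the first zero, so $\iota$ permutes them and reverses
their orientations. It therefore permutes the $T_i$. Since it acts by $-1$ on
$H_1(X)$, it preserves each $T_i$. But $T_i$ lies to the right of
$\sigma_{i-1}$ and to the left of $\sigma_i$, so $\iota$ exchanges these two
slits. This holds for every $i$, whence
$\sigma_{i-1}=\iota\sigma_i=\sigma_{i+1}$ and $g=2$. For $g\ge3$,
Theorem~\ref{thm:KZ} now identifies the component.
\end{proof}

\section{A Dehn twist of the splitting}\label{sec:twist}
Let $\one=(1,\dots,1)\in\R^g$. The following move gives a second cyclic
splitting of the same surface.

\begin{lemma}\label{lem:twist}
Let $z=(v,u,w)$ be admissible. Put $s=v_1+\dots+v_g$ and
\[
z^+=(v,u^+,w^+)=(v,\;u-s\one,\;w-s).
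\]
Suppose that $v_i\times w^+>0$ for all $i$. Then $z^+$ is admissible, and there
is a translation isomorphism $X(z)\cong X(z^+)$ under which the slit tori of
the two splittings satisfy
\[
\area(T_i\triangle T_i^+)\le v_i\times w+v_i\times w^+ .
\]
\end{lemma}

\begin{proof}
Admissibility follows from $u_i^+-w^+=u_i-w$. Cut $T_i$ into the parallelogram
$R_i$ spanned by $v_i$ and $w$, and the cylinder $C_i$ obtained from the
parallelogram spanned by $v_i$ and $u_i-w$. The $w$-sides of $R_i$ are the
banks of the slit, and its $v_i$-sides are attached to the two boundary circles
of $C_i$. Cut $T_i^+$ into $R_i^+$ and $C_i^+$ in the same way. The cylinders
$C_i$ and $C_i^+$ are identical.

Let $\Gamma\subset\C$ be the bi-infinite polygonal line whose successive edges
are $v_1,\dots,v_g$, repeated periodically. Since $v_i\times w>0$ for all $i$,
every line parallel to $w$ meets $\Gamma$ exactly once. Hence the
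parallelograms spanned by $w$ and the edges of $\Gamma$ tile the strip between
$\Gamma$ and $\Gamma+w$. The quotient of this strip by $\Z s$ is the annulus
formed by gluing $R_1,\dots,R_g$ along the slits. Likewise the $R_i^+$ form the
quotient of the strip between $\Gamma$ and $\Gamma+w^+$.

Now $\Gamma+s=\Gamma$, so $\Gamma+w^+=\Gamma+w$, with the same labelling of
edges. Thus $X(z)$ and $X(z^+)$ are obtained by attaching the same cylinders to
the same annulus in the same way. Finally, $T_i$ and $T_i^+$ both contain
$C_i$, so $T_i\triangle T_i^+\subseteq R_i\cup R_i^+$.
\end{proof}

\section{A continued fraction model}\label{sec:model}
We write $|\cdot|$ for the maximum norm and for the associated operator norm.
Constants implied by $O(\cdot)$ and $\ll$ depend only on $g$. Fix an integer
$n_0$, sufficiently large in terms of $g$. Put $H_0=1$ and, for $n\ge1$,
\begin{equation}\label{eq:scales}
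m_n=(n+n_0)^2,\qquad Q_n=2^{n+n_0},\qquad
V_n=Q_nH_{n-1},\qquad H_n=m_nV_n .
\end{equation}
The number $\varepsilon=\sum_{n\ge1}1/m_n\le1/n_0$ is then as small as we wish.

Let $\mathcal F_n$ be the set of coprime pairs $(p,q)$ of integers in
$[Q_n,(1+1/m_n)Q_n]$. This interval contains $M>Q_n/m_n$ integers. The number
of pairs of them that have a common divisor is at most
\[
\sum_{2\le d\le2Q_n}\Bigl(\frac Md+1\Bigr)^2
\le\Bigl(\frac{\pi^2}6-1\Bigr)M^2+O(M\log Q_n+Q_n)\le\frac34M^2 .
\]
Therefore
\begin{equation}\label{eq:alphabet}
\#\mathcal F_n\ge\tfrac14(Q_n/m_n)^2 .
\end{equation}
For each $(p,q)\in\mathcal F_n$, fix integers $0\le p'\le p$ and $0\le q'\le q$
with $p'q-pq'=1$.

Let $\mathcal A=\prod_{n\ge1}\mathcal F_n^{\,g}$, a compact space of sequences
$\alpha=(\alpha_1,\alpha_2,\dots)$. The \emph{letter} $\alpha_n$ consists of
one pair $(p_i,q_i)$ for each torus. Let
$\mathsf p,\mathsf q,\mathsf p',\mathsf q'$ be the diagonal $g\times g$
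matrices with entries $p_i,q_i,p_i',q_i'$, and let $J$ be the $g\times g$
matrix with all entries $1$. The letter $\alpha_n$ defines
\begin{equation}\label{eq:S}
S_n=\begin{pmatrix}\mathsf p'&\mathsf p\\ \mathsf q'&\mathsf q\end{pmatrix}
\begin{pmatrix}I&0\\ m_nI+J&I\end{pmatrix},
\qquad
\widehat S_n:=\frac{S_n}{m_nQ_n}
=\begin{pmatrix}I&0\\ I&0\end{pmatrix}+O(1/m_n).
\end{equation}
The term $J$ will account for the twist. Without it, $S_n$ would be a block of
the ordinary continued fraction algorithm on each torus, ending with the large
digit $m_n$. Both factors of $S_n$ are symplectic, the second because $J$ is
symmetric.

\begin{lemma}\label{lem:products}
Let $\Delta$ be the $2g\times g$ matrix $\binom II$, and let
$\alpha\in\mathcal A$.
\begin{enumerate}
\item[(i)] For $n\ge0$, the limit
$Z_n=\lim_{N\to\infty}\widehat S_{n+1}\cdots\widehat S_N\Delta$ exists,
uniformly in $\alpha$, and $Z_n=\Delta+O(\varepsilon)$.
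\item[(ii)] For $n\ge1$, write the top block row of $(S_1\cdots S_n)^{-1}$ as
$(D_n,-B_n)$. Then $D_n$ and $B_n$ are both of the form
$V_n(I+O(\varepsilon))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $|\widehat S_N|\le1+O(1/m_N)$ and
$\widehat S_N\Delta=\Delta+O(1/m_N)$. So every product of consecutive
$\widehat S_k$ has norm at most $2$, and the sequence in (i) changes by
$O(1/m_N)$ at step $N$. It starts at $\Delta$. Hence it converges uniformly,
and all its terms are $\Delta+O(\varepsilon)$.

The right block column of $S_n$ is
$\binom{\mathsf p}{\mathsf q}=Q_n(\Delta+O(\varepsilon))$. That of
$S_1\cdots S_n$ is therefore
\[
H_{n-1}Q_n\,\widehat S_1\cdots\widehat S_{n-1}(\Delta+O(\varepsilon))
=V_n(\Delta+O(\varepsilon)).
\]
By the formula for the inverse of a symplectic matrix, this column is
$\binom{B_n^{\mathsf T}}{D_n^{\mathsf T}}$.
\end{proof}

We can now define the horizontal periods. Let $W=I+O(\varepsilon)$ be the lower
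block of $Z_0$. For $\alpha\in\mathcal A$, $b\in[1,2]^g$ and $n\ge0$, define
$a^n,b^n\in\R^g$ and $c^n\in\R$ by
\begin{equation}\label{eq:abc}
\binom{a^n}{b^n}=\frac1{H_n}Z_nW^{-1}b,\qquad
c^n=\sum_{k>n}\sum_{i=1}^ga_i^k .
\end{equation}
Then $b^0=b$. Since $Z_{n-1}=\widehat S_nZ_n$, we have for $n\ge1$
\begin{equation}\label{eq:recursion}
\binom{a^{n-1}}{b^{n-1}}=S_n\binom{a^n}{b^n},\qquad
c^{n-1}=c^n+\sum_ia_i^n,\qquad a^n=D_na^0-B_nb .
\end{equation}
By Lemma~\ref{lem:products}(i), $H_na^n$ and $H_nb^n$ equal $b+O(\varepsilon)$.
Hence, for $n\ge0$,
\begin{equation}\label{eq:sizes}
\frac1{2H_n}\le a_i^n,\,b_i^n\le\frac3{H_n},\qquad
0<c^n\le\frac{6g}{H_{n+1}} .
\end{equation}
The vector $x(\alpha,b)=(a^0,b,c^0)$ is continuous in $(\alpha,b)$. For fixed
$\alpha$ it is a linear function of $b$, of norm $O(1)$. The sets in
Theorem~\ref{thm:periods} are
\[
E=x\bigl(\mathcal A\times[1,2]^g\bigr),\qquad
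Y=(-2,-1)^g\times(1,2)^g\times(0,\tfrac1{10}).
\]

\begin{proposition}\label{prop:nonergodic}
If $x\in E$ and $y\in Y$, then $z=x+iy$ is admissible and the vertical flow
$\phi^t$ on $X(z)$ is not ergodic for area.
\end{proposition}

\begin{proof}
Write $x=x(\alpha,b)$ and $z=z^0=(v^0,u^0,w^0)$. By \eqref{eq:sizes} and the
choice of $Y$,
\[
v_i^0\times u_i^0\ge\tfrac32,\qquad
0<v_i^0\times w^0\le\tfrac3{10}+12g/H_1<1 .
\]
So $z$ is admissible. Define $z^n=(v^n,u^n,w^n)$ by
\[
\binom{v^{n-1}}{u^{n-1}}=S_n\binom{v^n}{u^n},\qquad
w^n=w^{n-1}-\sum_iv_i^n .
\]
By \eqref{eq:recursion}, $\re z^n=(a^n,b^n,c^n)$. For $n\ge1$ we have
$v^n=D_nv^0-B_nu^0$, so Lemma~\ref{lem:products}(ii) gives
$-5V_n\le\im v_i^n\le-V_n$. It follows that $0<\im w^{n-1}<\im w^n\ll V_n$.
Together with \eqref{eq:sizes}, this yields
\begin{equation}\label{eq:cross}
0<v_i^n\times w^k=a_i^n\im w^k+c^k\,|\im v_i^n|
\ll\frac{V_n}{H_n}=\frac1{m_n}\qquad(k=n-1,\,n).
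\end{equation}

We show by induction that $z^n$ is admissible and describes a cyclic splitting
$T_1^n,\dots,T_g^n$ of $X(z)$, with
\begin{equation}\label{eq:exchange}
\area(T_i^{n-1}\triangle T_i^n)\ll1/m_n .
\end{equation}
Assume this up to $n-1$. Then $\area(T_i^{n-1})\ge\frac32-O(\varepsilon)\ge1$.
Put $\tilde u=u^n+Jv^n$. By \eqref{eq:S},
\[
\binom{v_i^{n-1}}{u_i^{n-1}}
=\begin{pmatrix}p_i'&p_i\\ q_i'&q_i\end{pmatrix}
\begin{pmatrix}1&0\\ m_n&1\end{pmatrix}\binom{v_i^n}{\tilde u_i}.
\]
So $(v_i^n,\tilde u_i)$ is another positively oriented basis of the lattice of
$T_i^{n-1}$, and $v_i^n\times\tilde u_i\ge1$. By \eqref{eq:cross}, the vector
$(v^n,\tilde u,w^{n-1})$ is admissible. It describes the same splitting as
$z^{n-1}$. Its twist is $z^n$, and \eqref{eq:cross} verifies the hypothesis of
Lemma~\ref{lem:twist}. That lemma gives \eqref{eq:exchange} and completes the
induction.

By \eqref{eq:exchange}, the indicator functions of $T_1^n$ converge in $L^1$ to
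that of a set $F$. Both $F$ and its complement have area at least $1$. The
boundary of $T_1^n$ consists of two slits of horizontal width $c^n$. In time
$t$ they sweep out an area of at most $2|t|c^n$. Hence, for every $t$,
\[
\area(F\triangle\phi^tF)\le2\area(F\triangle T_1^n)+2|t|c^n\longrightarrow0 .
\]
Thus $F$ is invariant modulo null sets.
\end{proof}

\section{Separation and slab estimates}\label{sec:dimension}
Until the proof of Theorem~\ref{thm:periods}, fix $b\in[1,2]^g$ and write
$x(\alpha,b)=(a,b,c)$. Quantities attached to a second sequence $\tilde\alpha$,
with the same $b$, carry a tilde.

\begin{lemma}\label{lem:separation}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] If $\alpha$ and $\tilde\alpha$ share their first $n$ letters, then
\[
|a-\tilde a|\ll\frac1{H_nV_n},\qquad
c-\tilde c=\ell\cdot(a-\tilde a)+O(1/H_{n+1}),
\]
where $\ell\in\R^g$ depends only on these letters and $|\ell|\ge V_n/2$.
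\item[(ii)] If $\alpha$ and $\tilde\alpha$ first differ in the $n$th letter,
then $|a-\tilde a|\ge1/(16V_n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:recursion}, $a^k-\tilde a^k=D_k(a-\tilde a)$ for
$1\le k\le n$. The case $k=n$ gives the first bound, by \eqref{eq:sizes} and
Lemma~\ref{lem:products}(ii). Summing over $k$ and over the coordinates gives
\[
(c-c^n)-(\tilde c-\tilde c^{\,n})=\ell\cdot(a-\tilde a),\qquad
\ell=\sum_{k=1}^nD_k^{\mathsf T}\one .
\]
Every entry of $D_k^{\mathsf T}\one$ is at least $V_k/2$, and
$c^n,\tilde c^{\,n}\ll1/H_{n+1}$.

(ii) Choose $i$ for which the $i$th pairs $(p,q)$ of $\alpha_n$ and
$(\tilde p,\tilde q)$ of $\tilde\alpha_n$ differ. Put $\xi=\tilde a_i^{n-1}$
and $\eta=\tilde b_i^{n-1}$, and let $D_n,B_n$ be the matrices of $\alpha$. The
two sequences share $S_1,\dots,S_{n-1}$, and the top block row of $S_n^{-1}$ is
$(\mathsf q,-\mathsf p)$. Hence
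\[
(D_n\tilde a-B_nb)_i=q\xi-p\eta,\qquad
\tilde a_i^n=\tilde q\xi-\tilde p\eta .
\]
Subtracting $(D_na-B_nb)_i=a_i^n$ and eliminating $\xi$, we get
\[
\bigl(D_n(\tilde a-a)\bigr)_i
=\frac{q\tilde p-p\tilde q}{\tilde q}\,\eta
+\frac q{\tilde q}\,\tilde a_i^n-a_i^n .
\]
The integer $q\tilde p-p\tilde q$ is nonzero, and $q,\tilde q\in[Q_n,2Q_n]$. So
\eqref{eq:sizes} gives
\[
2V_n|a-\tilde a|\ge|D_n(\tilde a-a)|
\ge\frac1{4Q_nH_{n-1}}-\frac9{H_n}
=\frac1{V_n}\Bigl(\frac14-\frac9{m_n}\Bigr)\ge\frac1{8V_n}. \qedhere
\]
\end{proof}

Prescribing $c$ confines $a$ to a thin slab, which restricts each letter in
turn.

\begin{lemma}\label{lem:slab}
Fix $n\ge2$, letters $\alpha_1,\dots,\alpha_{n-1}$, and $c_*\in\R$. Consider
the letters $\alpha_n$ for which some continuation $\alpha$ satisfies
$|c-c_*|\le1/H_n$. Their proportion in $\mathcal F_n^{\,g}$ is
$O(m_n^{3g}/Q_n)$.
\end{lemma}

\begin{proof}
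Choose one continuation for each such letter, and consider the points
$V_n^2a\in\R^g$. By Lemma~\ref{lem:separation}(ii), they are
$\frac1{16}$-separated. By Lemma~\ref{lem:separation}(i), applied with $n-1$,
they lie in a ball and in a slab orthogonal to $\ell$. Up to constants, the
radius of the ball and the width of the slab are
\[
\frac{V_n^2}{H_{n-1}V_{n-1}}=m_{n-1}Q_n^2\le m_nQ_n^2
\qquad\text{and}\qquad
\frac{V_n^2}{H_nV_{n-1}}=\frac{m_{n-1}}{m_n}Q_n\le Q_n .
\]
Comparing volumes, we find that there are
$O\bigl((m_nQ_n^2)^{g-1}Q_n\bigr)$ points. Divide by
$\#\mathcal F_n^{\,g}$ and use \eqref{eq:alphabet}.
\end{proof}

Let $\mathbb P$ be the product of the uniform probability measures on the
factors of $\mathcal A$.

\begin{proposition}\label{prop:mass}
As $r\to0$, uniformly in $b\in[1,2]^g$ and $x_*\in\R^{2g+1}$,
\[
\mathbb P\{\alpha:|x(\alpha,b)-x_*|\le r\}\le r^{\,g+\frac12-o(1)} .
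\]
\end{proposition}

\begin{proof}
Let $k$ be the largest integer with $32V_k^2r<1$, and let $N$ be the largest
with $H_Nr\le1$. For small $r$ we have $1\le k\le N$, because $H_k\le V_k^2$.
By Lemma~\ref{lem:separation}(ii), all sequences in the event share their first
$k$ letters. For $k<n\le N$, Lemma~\ref{lem:slab} restricts the $n$th letter,
given the earlier ones. Using \eqref{eq:alphabet} for the first $k$ letters, we
see that the probability is at most
\begin{equation}\label{eq:mass}
\prod_{n\le k}Q_n^{-2g}\prod_{k<n\le N}Q_n^{-1}\prod_{n\le N}Km_n^{3g},
\end{equation}
where $K$ depends only on $g$.

By \eqref{eq:scales}, each of $Q_1\cdots Q_n$, $V_n$ and $H_n$ equals
$2^{n^2/2+o(n^2)}$, and the last product in \eqref{eq:mass} equals
$2^{o(N^2)}$. If $r=2^{-L}$, it follows that $k^2\sim L$ and $N^2\sim2L$. The
base-two logarithm of \eqref{eq:mass} is therefore
\[
-gk^2-\tfrac12(N^2-k^2)+o(L)=-\bigl(g+\tfrac12\bigr)L+o(L). \qedhere
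\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Part (i) is Proposition~\ref{prop:nonergodic}. For (ii), let $\mu$ be the image
of $\mathbb P\times\mathrm{Leb}$ under the map
$x:\mathcal A\times[1,2]^g\to E$. Let $x_*=(a_*,b_*,c_*)\in E$. If
$|x(\alpha,b)-x_*|\le r$, then $|b-b_*|\le r$. Since $x(\alpha,\cdot)$ is
linear of norm $O(1)$, also $|x(\alpha,b_*)-x_*|\ll r$.
Proposition~\ref{prop:mass}, applied with $b_*$, gives
\[
\mu(B(x_*,r))\le(2r)^g\,r^{\,g+\frac12-o(1)}=r^{\,2g+\frac12-o(1)},
\]
uniformly in $x_*$. The mass distribution principle yields
$\dim_HE\ge2g+\frac12$.
\end{proof}

\section{From horizontal periods to almost every surface}\label{sec:ae}
We use two classical theorems. The first is the slicing theorem for lines. In
the form below it is \cite[Theorem 10.10]{Mattila}, applied to a compact subset
of positive finite $(d-1+\tau)$-dimensional measure. Such a subset exists by
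\cite[Theorem 8.13]{Mattila}.

\begin{theorem}[Marstrand, Mattila]\label{thm:slicing}
Let $d\ge2$ and $0<\tau<1$, and let $E\subset\R^d$ be compact with
$\dim_HE>d-1+\tau$. For Lebesgue almost every $y\in\R^d$, the set of $x\in\R^d$
such that
\[
\dim_H\{t\in\R:x+ty\in E\}\ge\tau
\]
has positive Lebesgue measure.
\end{theorem}

\begin{theorem}[Masur, Veech]\label{thm:classical}
The action of $\SL_2(\R)$ on each component of an area-one stratum is ergodic
for the Masur--Veech measure \cite{Masur82,Veech82,Veech86}. Every translation
surface satisfies $\dim_H\NUE(X,\omega)\le1/2$ \cite{Masur92}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E$ and $Y$ from Theorem~\ref{thm:periods}, and fix $0<\tau<1/2$. For
$z=x+iy$ with $y\in Y$, put
\[
E_z=\{t\in\R:x+ty\in E\},\qquad
G=\{z\in\R^{2g+1}+iY:\dim_HE_z\ge\tau\}.
\]
Since $E$ is compact, an open set containing $E_z$ also contains $E_{z'}$ for
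all $z'$ near $z$. So for each $s>0$ the $s$-dimensional Hausdorff content of
$E_z$ is upper semicontinuous in $z$, and $G$ is a Borel set. By
Theorem~\ref{thm:periods}(ii), Theorem~\ref{thm:slicing} and Fubini's theorem,
$G$ has positive Lebesgue measure.

Let $z\in G$ and $t\in E_z$. The shear
$h_t=\bigl(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\bigr)$ sends $z$ to
$(x+ty)+iy$, which is admissible by Theorem~\ref{thm:periods}(i). Hence $z$ is
admissible, and the vertical flow on $h_tX(z)=X(h_tz)$ is not ergodic. The
vertical direction on $h_tX(z)$ corresponds to the direction of $(-t,1)$ on
$X(z)$. Therefore
\[
\dim_H\NE(X(z))\ge\dim_HE_z\ge\tau\qquad(z\in G).
\]

This inequality persists under $\GL_2^+(\R)$, which acts on directions by
diffeomorphisms. Choose a compact set $G'\subset G$ of positive measure. The
area-one surfaces in $\GL_2^+(\R)\cdot X(G')$ form an $\SL_2(\R)$-invariant
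$\sigma$-compact set. By Lemma~\ref{lem:component}, this set lies in
$\mathcal C_g$ and has positive measure. By ergodicity it has full measure.
Letting $\tau$ increase to $1/2$ along a sequence, we obtain
$\dim_H\NE\ge1/2$ almost everywhere on $\mathcal C_g$. The inclusion
$\NE\subseteq\NUE$ and Masur's upper bound finish the proof.
\end{proof}

The same argument recovers \cite[Theorem 1.1]{Wei2}, whose assertion about
$\NUE$ was first proved in \cite{CM}.

\begin{corollary}\label{cor:genus2}
Almost every surface in $\mathcal H_1(1,1)$ satisfies
$\dim_H\NE=\dim_H\NUE=1/2$.
\end{corollary}

\begin{proof}
The hypothesis $g\ge3$ was used only to identify the component in
Lemma~\ref{lem:component}, and $\mathcal H(1,1)$ is connected \cite{KZ}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AC} J.~S. Athreya and J.~Chaika,
\emph{The Hausdorff dimension of non-uniquely ergodic directions in
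$\mathcal H(2)$ is almost everywhere $1/2$},
Geom. Topol. \textbf{19} (2015), 3537--3563.

\bibitem{BU} A.~S. Besicovitch and H.~D. Ursell,
\emph{Sets of fractional dimensions (V): On dimensional numbers of some
continuous curves}, J. London Math. Soc. \textbf{12} (1937), 18--25.

\bibitem{CM} J.~Chaika and H.~Masur,
\emph{The set of non-uniquely ergodic $d$-IETs has Hausdorff codimension
$1/2$}, Invent. Math. \textbf{222} (2020), 749--832.

\bibitem{Cheung} Y.~Cheung,
\emph{Hausdorff dimension of the set of nonergodic directions}
(with an appendix by M.~Boshernitzan),
Ann. of Math. \textbf{158} (2003), 661--678.

\bibitem{CHM} Y.~Cheung, P.~Hubert and H.~Masur,
\emph{Dichotomy for the Hausdorff dimension of the set of nonergodic
directions}, Invent. Math. \textbf{183} (2011), 337--383.

\bibitem{ChM} Y.~Cheung and H.~Masur,
\emph{Minimal non-ergodic directions on genus-2 translation surfaces},
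Ergodic Theory Dynam. Systems \textbf{26} (2006), 341--351.

\bibitem{EMZ} A.~Eskin, H.~Masur and A.~Zorich,
\emph{Moduli spaces of Abelian differentials: the principal boundary, counting
problems, and the Siegel--Veech constants},
Publ. Math. IH\'ES \textbf{97} (2003), 61--179.

\bibitem{KZ} M.~Kontsevich and A.~Zorich,
\emph{Connected components of the moduli spaces of Abelian differentials with
prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{Masur82} H.~Masur,
\emph{Interval exchange transformations and measured foliations},
Ann. of Math. \textbf{115} (1982), 169--200.

\bibitem{Masur92} H.~Masur,
\emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic
differential}, Duke Math. J. \textbf{66} (1992), 387--442.

\bibitem{MS} H.~Masur and J.~Smillie,
\emph{Hausdorff dimension of sets of nonergodic measured foliations},
Ann. of Math. \textbf{134} (1991), 455--543.

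\bibitem{Mattila} P.~Mattila,
\emph{Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, 1995.

\bibitem{Veech69} W.~A. Veech,
\emph{Strict ergodicity in zero dimensional dynamical systems and the
Kronecker--Weyl theorem mod $2$},
Trans. Amer. Math. Soc. \textbf{140} (1969), 1--33.

\bibitem{Veech82} W.~A. Veech,
\emph{Gauss measures for transformations on the space of interval exchange
maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\bibitem{Veech86} W.~A. Veech,
\emph{The Teichm\"uller geodesic flow},
Ann. of Math. \textbf{124} (1986), 441--530.

\bibitem{Wei} Y.~Wei,
\emph{Hausdorff dimension of nonergodic directions in higher genus via
effective equidistribution}, arXiv:2611.07833.

\bibitem{Wei2} Y.~Wei,
\emph{Nonergodic directions and arbitrarily slow divergence for typical
surfaces in $\mathcal H_1(1,1)$}, arXiv:2612.03787.

\bibitem{WY} Y.~Wei and P.~Yang,
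\emph{Hausdorff dimension of non-uniquely ergodic directions in eigenform
loci}, arXiv:2607.24181.
\end{thebibliography}

\end{document}
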